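\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pro}[2]{\langle #1,#2\rangle}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\begin{document}
\subjclass[2020]{52B20 (Primary); 14M25, 14J45 (Secondary)}
\title[The number of toric log del Pezzo surfaces]{On the number of toric log del Pezzo surfaces\\ of given index}
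\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Toric log del Pezzo surfaces of index $\ell\leq17$ have been listed by computer. We classify them for every prime index $p\geq5$ and give an exact formula for their number, which is $\frac{11}{4}p^2+\sigma_2(p+1)+O(p^{1+\eps})$. For general $\ell$ no list of polynomial length exists: even up to $\Q$-Gorenstein deformation, the number of surfaces is at least doubly exponential in the number of primes dividing $\ell$. In the other direction, the Picard number is shown to be $O(\ell^{1/6+\eps})$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
There are finitely many toric log del Pezzo surfaces of each index. We study how their classification depends on the arithmetic of the index.

A \emph{log del Pezzo surface} is a normal complex projective surface $X$ with quotient singularities and ample anticanonical divisor. Its \emph{index} is the least $\ell\geq1$ such that $\ell K_X$ is Cartier. Index two was treated by Alexeev and Nikulin~\cite{AN06}, and index three by Fujita and Yasutake~\cite{FY17}.

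In the toric case the problem is combinatorial. Let $N\cong\Z^2$ be a lattice with dual $M$. An \emph{LDP-polygon} is a convex polygon $Q$ which has $\0$ in its interior and whose vertices are primitive points of $N$. The cones over its faces define a toric log del Pezzo surface $X_Q$, and $Q\mapsto X_Q$ identifies $GL(2,\Z)$-classes of polygons with isomorphism classes of surfaces~\cite{DN08,KKN10}. To an edge $F$ of $Q$ we attach:
\begin{itemize}
\item its primitive outer normal $\eta_F\in M$;
\item its \emph{local index} $l_F:=\pro{\eta_F}{F}$;
\item its \emph{length} $w_F:=|F\cap N|-1$.
\end{itemize}
The endpoints of $F$ have determinant $\pm w_Fl_F$. The index of $X_Q$ is the least common multiple of the $l_F$, and its Picard number is the number of vertices minus two. We write $n(\ell)$ for the number of classes of LDP-polygons of index $\ell$.

The polygons of index one are the sixteen \emph{reflexive} polygons. Kasprzyk, Kreuzer, and Nill~\cite{KKN10} found the thirty polygons of index two by hand, and those of index at most $16$ by computer; index $17$ was added later~\cite{GRDB}. For larger indices only special classes have been treated: triangles~\cite{HHHS22,Bau23}, polygons with equal local indices~\cite{KN12}, and surfaces with at most three singular points~\cite{Dai17,Suy21}. Lists ordered by log discrepancy are given in~\cite{HHS23,BS24}. As far as we know, no complete classification was available for an infinite set of indices.

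In Sections~\ref{sec:classify} and~\ref{sec:count} we settle the case of prime index. As usual, $\sigma_k(m)$ is the sum of the $k$th powers of the divisors of $m$. Implied constants may depend on $\eps$.

\begin{theorem}\label{thm:prime}
Let $p\geq5$ be prime. The toric log del Pezzo surfaces of index $p$ form the four families of Theorem~\ref{thm:list}, and have Picard number at most four. Let $S$ be the set of triples of positive integers $(w,w',d)$ with $dww'-w-w'=p$, and let $t(p)$ be the number of triples of positive integers with $w\geq w'$ and:
\begin{equation}\label{eq:triangle}
dww'-w-w'=p\gcd(w+w',dw).
\end{equation}
Then:
\begin{align*}
n(p)={}&\frac{11p^2+66p-107}{4}+\leg{-3}+\tfrac12\leg{-1}+\sum_{r\mid p+1}\bigl(r^2-4r+p+\tfrac12\bigr)\\
&+\sum_{(w,w',d)\in S}(2dw-4)+t(p).
\end{align*}
In particular $n(p)=\frac{11}{4}p^2+\sigma_2(p+1)+O(p^{1+\eps})$ for every $\eps>0$.
\end{theorem}

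The proof uses no computer. The formula reproduces all five values of $n(p)$, $p\geq5$, that are recorded in~\cite{KKN10,GRDB}:
\[
\begin{array}{|r|c|c|c|c|c|}\hline
p&5&7&11&13&17\\\hline
\sum_S(2dw-4)&78&120&242&240&388\\\hline
t(p)&24&30&44&40&52\\\hline
n(p)&250&429&939&1142&1892\\\hline
\end{array}
\]

The authors of~\cite{KKN10} noticed that their counts seem to depend on the number $\omega(\ell)$ of distinct primes dividing $\ell$. In Section~\ref{sec:composite} we prove such a dependence, and it is much stronger than the small values suggest.

\begin{theorem}\label{thm:composite}
Let $0<\eps<1/2$, and suppose that $\omega=\omega(\ell)$ is sufficiently large in terms of $\eps$. Then there are at least:
\[\exp\bigl(2^{(1/2-\eps)\omega}\bigr)\]
toric log del Pezzo surfaces of index $\ell$, no two of which are $\Q$-Gorenstein deformation equivalent. Each has Picard number at least $2^{(1/2-\eps)\omega}$.
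\end{theorem}

If $\ell$ is the product of the first $\omega$ primes, this gives $n(\ell)>\exp(\ell^{c/\log\log\ell})$ for any $c<\frac12\log2$ and all large $\omega$. Hence neither $n(\ell)$ nor the number of deformation classes of log del Pezzo surfaces of index $\ell$ with cyclic quotient singularities is bounded by a polynomial in $\ell$, or even by $\exp((\log\ell)^{C})$.

Dais and Nill~\cite[Lemma~3.1]{DN08} showed that an LDP-polygon of index $\ell\geq2$ has at most $4\ell+1$ vertices. In Section~\ref{sec:vertices} we obtain the following:

\begin{theorem}\label{thm:upper}
Let $\ell\geq2$ and $\eps>0$. A toric log del Pezzo surface of index $\ell$ has Picard number $O(\ell^{1/6+\eps})$, and $\log n(\ell)=O(\ell^{1/6+\eps})$. If $\ell$ is a prime power then the Picard number is $O(\log\ell)$, and $n(\ell)\leq\ell^{O(1)}$.
\end{theorem}

\section{Chains of edges}\label{sec:chains}
This section contains the three lemmas on which the classification rests.

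Let $P$ be a convex polygon with $\0$ in its interior. A \emph{chain} of $P$ is a union of consecutive edges, running anticlockwise from a vertex $a$ to a vertex $b\neq a$. Its other vertices are \emph{inner}. The chain is \emph{narrow} if $\det(a,b)>0$, and \emph{straight} if $\det(a,b)=0$. It is \emph{reflexive} for a lattice $\Lambda$ if its vertices lie in $\Lambda$ and its edges have local index one with respect to $\Lambda$. The first lemma is a variant of the classical description of lattice polygons without interior lattice points.

\begin{lemma}\label{lem:chain}
Let $C$ be a chain from $a$ to $b$ which is reflexive for $\Lambda$ and has at least two edges.
\begin{enumerate}
\item If $C$ is narrow then $a,b$ is a basis of $\Lambda$, and there is exactly one inner vertex. It equals $a+yb$ or $ya+b$ for an integer $y\geq1$.
\item If $C$ is straight, choose a basis of $\Lambda$ such that $a=-b=(1,0)$ and $C$ lies in the upper half-plane. Then either the inner vertices are one or two points at height one, or the only inner vertex is $(x,2)$ with $x$ odd.
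\end{enumerate}
\end{lemma}
\begin{proof}
The union $K$ of the triangles $\conv(\0,F)$, for $F\subseteq C$, is convex. Its non-zero lattice points lie on $C$, so it has no interior lattice points.

(1) The triangle $\conv\{\0,a,b\}$ meets $C$ only in $a$ and $b$. Thus $a,b$ is a basis, in which each inner vertex has coordinates $\alpha,\beta\geq1$. If $\alpha,\beta\geq2$ then $(1,1)$ is interior to $\conv\{a,b,(\alpha,\beta)\}$. If $(1,\beta)$ and $(\alpha,1)$ are both vertices, with $\alpha,\beta\geq2$, then $(1,1)$ is again interior to $K$. Hence the inner vertices all lie on one line through $a$, or all on one line through $b$, and so there is only one.

(2) Suppose that $v=(x,k)$ is an inner vertex with $k\geq2$. The section of $K$ at height one has no lattice point in its relative interior, so its length is at most one. It contains the section of $\conv\{a,b,v\}$, of length $2(k-1)/k$. Therefore $k=2$, the two sections agree, and their endpoints $(a+v)/2$ and $(b+v)/2$ are lattice points on the boundary of $K$. It follows that $x$ is odd and $K=\conv\{a,b,v\}$.
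\end{proof}

The next lemma adapts to chains the change of lattice used by Kasprzyk and Nill~\cite[\S2]{KN12}.

\begin{lemma}\label{lem:sublattice}
Let $p$ be prime, and consider consecutive edges of an LDP-polygon, each of local index $p$. The index $p$ sublattice $\Lambda:=\Z v+pN$ is the same for all their vertices $v$, and these edges have local index one with respect to $\Lambda$.
\end{lemma}
\begin{proof}
Let one of the edges have endpoints $v,v'$ and primitive direction $e$. Since $\det(v,e)=\pm p$ and $v\notin pN$, the vectors $v,e$ form a basis of $\Z v+pN$. So $v'$ lies in this lattice, and $v'\notin pN$ gives $\Z v'+pN=\Z v+pN$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $F,G,G'$ be edges of an LDP-polygon $Q$ with $l_G=l_{G'}=1$. If $\eta_F$ is a non-negative combination of $\eta_G$ and $\eta_{G'}$, then $l_F=1$.
\end{lemma}
\begin{proof}
Suppose that $l_F>1$. Two adjacent lattice points of $F$ form with $\0$ a triangle of determinant $l_F$, which contains a further lattice point $z$. Then $\pro{\eta_F}{z}>0$ and $z$ is interior to $Q$. The latter forces $\pro{\eta_G}{z}\leq0$ and $\pro{\eta_{G'}}{z}\leq0$, a contradiction.
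\end{proof}

\section{The classification of LDP-polygons of prime index}\label{sec:classify}
Fix a prime $p\geq5$. We call an edge \emph{low} if its local index is $1$, and \emph{high} if it is $p$. We define four families of polygons; all parameters are integers.

\smallskip
\noindent\textbf{Family A.} Take a polygon $P$ which is reflexive for a lattice $\Lambda$, and a point $[z]$ of the projective line $\mathbb{P}(\Lambda/p\Lambda)$. Call $[z]$ \emph{forbidden} if it is represented by a vertex of $P$ or by the primitive direction of two parallel edges. For $[z]$ not forbidden, regard $P$ as a polygon in $N:=\Lambda+\Z z/p$. The parameters are the class of $P$ and the $\Aut(P)$-orbit of $[z]$.

\smallskip
\noindent\textbf{Family B.} Let $\alpha\in\{p,2p\}$ and $1\leq\lambda\leq(\alpha+\beta)/2$, and take the vertices:
\[(-1,0),\quad(1,\alpha),\quad(-1,-\lambda),\quad(1,\lambda-\beta).\]
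Here either $\beta\in\{1,2,p,2p\}$ with $\beta\leq\alpha$, or $\beta\leq1$ is arbitrary and we add a fifth vertex $(0,-1)$.

\smallskip
\noindent\textbf{Family C.} Take the vertices $\pm(1,0)$, a lower set, and an upper set. The lower set is one of:
\[\{(-1,-1)\},\qquad\{(-1,-1),(0,-1)\},\qquad\{(-1,-2)\},\]
and we put $\kappa=2,1,1$ respectively. The upper set is one of:
\begin{align*}
&\{(i,p),(\kappa p-j,p)\},&&1\leq i\leq j,\quad i+j\leq\kappa p,\quad i,j\not\equiv0,-1\pmod p;\\
&\{(i,2p)\},&&0<i<\kappa p,\quad i\text{ odd},\quad i\not\equiv0,\pm1\pmod p.
\end{align*}
The first of these is a single point when $i+j=\kappa p$.

\smallskip
\noindent\textbf{Family D.} For a positive solution of~\eqref{eq:triangle}, let $T(w,w',d)$ be the triangle with vertices:
\[z=(0,-1),\qquad a=(w,-1),\qquad b=(-w',dw'-1).\]
The edges $[z,a]$ and $[z,b]$ have normals $u=(0,-1)$ and $u'=(-d,-1)$. Apply neither, one, or both of the following operations:
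\begin{itemize}
\item \emph{Extension}, if $(w,w',d)\in S$. Add one vertex: either $a+yb$, where $1\leq y<dw$ and $dw-y\not\equiv0,1\pmod p$, or $ya+b$, where $1\leq y<dw'$ and $dw'-y\not\equiv0,1\pmod p$.
\item \emph{Truncation}, if $d=1$. Impose one inequality: either $\pro{u+yu'}{\cdot}\leq1$, where $1\leq y<w'$, or $\pro{yu+u'}{\cdot}\leq1$, where $1\leq y<w$.
\end{itemize}
In each operation the two options coincide for $y=1$. The parameters are taken up to the \emph{mirror symmetry} which exchanges $(w,a,u)$ with $(w',b,u')$.

\begin{theorem}\label{thm:list}
The members of families A, B, C, and D are LDP-polygons of index $p$. Every LDP-polygon of index $p$ is equivalent to exactly one of them.
\end{theorem}

First we check that the triples in $S$ are solutions of~\eqref{eq:triangle}.

\begin{lemma}\label{lem:coprime}
If $(w,w',d)\in S$ then $\gcd(w+w',dw)=1$.
\end{lemma}
\begin{proof}
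The greatest common divisor is symmetric in $w,w'$ and divides $p$. Suppose that it equals $p$, and that $w\geq w'$. Then $p\mid dw'$, so $p=dww'-w-w'\geq(p-2)w$. Hence $w=w'=1$, contradicting $p\mid w+w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $Q$ have index $p$. We distinguish four mutually exclusive cases. In each we derive conditions that are both necessary and sufficient.

\smallskip
(A) \underline{$Q$ has at most one low edge.}
By Lemma~\ref{lem:sublattice} all vertices lie in a sublattice $\Lambda$ of index $p$, determined by $Q$, for which the high edges have local index one. If a low edge has a vertex $v$ and primitive direction $e$, then $v,pe$ is a basis of $\Lambda$. So this edge also has local index one for $\Lambda$, and $Q$ is reflexive for $\Lambda$.

Conversely, let $P$ be reflexive for $\Lambda$. The lattices containing $\Lambda$ with index $p$ are the $N=\Lambda+\Z z/p$. A vertex stays primitive in $N$ if and only if it does not represent $[z]$. An edge is low if its primitive direction represents $[z]$, and is high otherwise. Table~\ref{tab:reflexive} shows that any two vertices of a reflexive polygon have determinant at most $4$ in absolute value. By duality the same holds for edge directions. Since $p\geq5$, two low edges must be parallel. This gives family A.

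\smallskip
(B) \underline{$Q$ has two parallel low edges.}
We may assume that they lie on the lines $x=\pm1$. Then the only other possible vertices are $(0,\pm1)$. Let the segment joining their upper ends cross the $y$-axis at $\alpha/2$, and let the segment joining their lower ends cross it at $-\beta/2$. The two vertical edges have total length $\alpha+\beta$.

If $(0,-1)$ is a vertex then both adjacent edges are low, and convexity says that $\beta\leq1$. Otherwise the lower segment is an edge, of local index $\beta$ for odd $\beta$ and $\beta/2$ for even $\beta$. The same applies at the top. Since some edge is high, after reflecting we have an upper edge with $\alpha\in\{p,2p\}$ and $\beta\leq\alpha$, and the left edge has length $\lambda\leq(\alpha+\beta)/2$. A shear now gives family B. The parameters are invariants of $Q$.

\smallskip
In the remaining cases there are at least two low edges, and no two are parallel. Choose a high edge, and let $G$ and $G'$ be the nearest low edges before and after it. By Lemma~\ref{lem:gap} the anticlockwise angle from $\eta_G$ to $\eta_{G'}$ exceeds $\pi$. By the same lemma all edges from $G'$ to $G$ are low. Thus the high edges form a chain $C$ from $a$ to $b$, reflexive for a sublattice $\Lambda$ of index $p$. The low edges form a chain $C'$ from $b$ to $a$, whose normals span a pointed cone. As $p\mid\det(a,b)$, Lemma~\ref{lem:chain}(1) shows that $C'$ is not narrow. So $C$ is straight or narrow.

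\smallskip
(C) \underline{$C$ is straight.}
Take $a=-b=(1,0)$, so that $\Lambda=\Z\times p\Z$. We apply Lemma~\ref{lem:chain}(2) to both chains. The lines through $G$ and $G'$ meet below the $x$-axis, so two inner vertices of $C'$ must be at distance one. After a shear the inner vertices of $C'$ therefore form one of the three lower sets, and these two lines are $x-\kappa y=1$ and $x=-1$.

The inner vertices of $C$ are $(i,p)$ and $(\kappa p-j,p)$ with $i+j\leq\kappa p$, or else $(i,2p)$ with $i$ odd. Strict convexity at $a$ and $b$ says that they satisfy $0\leq x\leq\kappa y$. The congruences in family C say that they are primitive and that the edges joining them to $a$ and $b$ are high. The only remaining equivalence is $(x,y)\mapsto(\kappa y-x,y)$, which we use to arrange $i\leq j$, respectively $i<\kappa p$.

\smallskip
(D) \underline{$C$ is narrow.}
Put $u:=\eta_G$ and $u':=\eta_{G'}$, and let $z$ be the intersection of the lines through $G$ and $G'$. If $C'$ has two edges then $z$ is a vertex of $Q$. Otherwise consider the normals of the low edges. They are the vertices of a narrow chain of the polar polygon $\{m:\pro{m}{Q}\leq1\}$, and this chain is reflexive for $M$ because the vertices of $Q$ are primitive. By Lemma~\ref{lem:chain}(1), $u,u'$ is a basis of $M$ and there is just one further low edge, with normal $u+yu'$ or $yu+u'$.

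In both cases $z\in N$, so $\conv\{z,a,b\}$ is an LDP-triangle with two low edges at $z$. We may give it the coordinates of $T(w,w',d)$, where $d=|\det(u,u')|$. Then:
\[\det(a,b)=dww'-w-w',\qquad\pro{u}{b}=1-dw',\qquad\pro{u'}{a}=1-dw,\]
and $[a,b]$ has length $\gcd(w+w',dw)$. If $C=[a,b]$, then~\eqref{eq:triangle} says precisely that this edge is high. Otherwise Lemma~\ref{lem:chain}(1) gives $\det(a,b)=p$ and a single inner vertex $a+yb$ or $ya+b$. In that case $(w,w',d)\in S$, and~\eqref{eq:triangle} holds by Lemma~\ref{lem:coprime}.

It remains to find the permitted values of $y$. Note that $dw,dw'\geq2$, since $\det(a,b)>0$. The points $a$ and $b$ remain vertices on adding $a+yb$ if and only if $u$ and $u'$ are less than $1$ there, that is, if and only if $y<dw$. The new edges have directions $b$ and $a+(y-1)b$. So the new vertex is primitive and both new edges are high if and only if neither $a+yb$ nor $a+(y-1)b$ lies in $pN$. Now $a$ is a multiple of $b$ modulo $pN$, and applying $u'$ shows that $a\equiv(1-dw)b$. The condition is therefore $dw-y\not\equiv0,1\pmod p$.

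When $d=1$, the line $\pro{u+yu'}{\cdot}=1$ separates $z$ strictly from $a$ and $b$ if and only if $y<w'$. It then meets $[z,a]$ and $[z,b]$ in primitive lattice points. It does not cut off an added vertex, since $u,u'\leq0$ there. The mirror images are treated in the same way. This gives family D. Finally, $Q$ determines the triangle and both operations up to mirror symmetry.
\end{proof}

\begin{table}[htbp]
\centering
\small
$\begin{array}{|l|c|c||l|c|c|}\hline
\text{Vertices}&g&k&\text{Vertices}&g&k\\\hline
(1,0),(0,1),(-1,-1)&6&1&(-1,\pm1),(2,-1),(0,1)&2&3\\
(2,-1),(-1,2),(-1,-1)&6&1&(\pm1,0),(0,\pm1),(1,1)&2&2\\
\pm(1,0),\pm(0,1),\pm(1,1)&6&1&(\pm1,1),(\pm1,0),(0,-1)&2&3\\
\pm(1,0),\pm(0,1)&4&2&\pm(1,-1),(1,1),(-1,0),(0,-1)&2&3\\
\pm(1,1),\pm(1,-1)&4&2&(-1,\pm1),(2,-1)&1&3\\
(\pm1,1),(0,-1)&2&2&(\pm1,1),(1,0),(0,-1)&1&4\\
(\pm2,1),(0,-1)&2&2&(\pm1,1),(1,-1),(0,-1)&1&4\\
(1,0),(0,1),\pm(1,1)&2&2&(-1,\pm1),(2,-1),(1,0)&1&4\\\hline
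\end{array}$
\medskip
\caption{The sixteen reflexive polygons $P$ (see~\cite{PRV00}), the order $g$ of the image of $\Aut(P)$ in $PGL(2,\Z)$, and the number $k$ of forbidden orbits.}
\label{tab:reflexive}
\end{table}

\section{Counting the LDP-polygons of prime index}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Every polygon in Theorem~\ref{thm:list} has at most six vertices, which bounds the Picard number. We count the families in turn.

\smallskip
\emph{Family A.} The vectors representing forbidden points have pairwise determinants of absolute value at most $4$. Hence the numbers $k$ in Table~\ref{tab:reflexive} do not depend on $p$; their sum is $39$. On $\mathbb{P}(\Lambda/p\Lambda)$ a reflection has two fixed points, a rotation of order three has $1+\leg{-3}$, and a rotation of order four has $1+\leg{-1}$. By Burnside's lemma the total number of orbits for $g=6,4,2,1$ is respectively:
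\[\tfrac16\Bigl(p+9+2\leg{-3}\Bigr),\qquad\tfrac14\Bigl(p+6+\leg{-1}\Bigr),\qquad\tfrac12(p+3),\qquad p+1.\]
These occur $3$, $2$, $7$, and $4$ times, so:
\begin{equation}\label{eq:A}
|\mathrm{A}|=\tfrac12(17p-34)+\leg{-3}+\tfrac12\leg{-1}.
\end{equation}

\emph{Family B.} Each pair $(\alpha,\beta)$ contributes $\lfloor(\alpha+\beta)/2\rfloor$ polygons. The seven pairs giving quadrilaterals contribute $(15p+3)/2$ in total, and each $\alpha$ gives $\lfloor(\alpha+1)^2/4\rfloor$ pentagons. Thus:
\begin{equation}\label{eq:B}
|\mathrm{B}|=\tfrac14(5p^2+36p+7).
\end{equation}

\emph{Family C.} For $\kappa=1$ there are $(p^2-5)/4$ pairs $(i,j)$ and $(p-3)/2$ points $(i,2p)$. For $\kappa=2$ there are $\binom{p-1}{2}$ pairs with $j<p$, a further $\binom p2-2$ with $j>p$, and $p-3$ points $(i,2p)$. Since $\kappa=1$ occurs twice:
\begin{equation}\label{eq:C}
|\mathrm{C}|=\tfrac12(3p^2-19).
\end{equation}

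\emph{Family D.} There are $t(p)$ unmodified triangles. By Lemma~\ref{lem:coprime}, $w$ and $w'$ are coprime for $(w,w',d)\in S$. In particular $(1,1,p+2)$ is the only triple of $S$ equal to its mirror image.

Dividing~\eqref{eq:triangle} by the greatest common divisor shows that the triangles which can be truncated are the $T(dw,dw',1)$ with $(w,w',d)\in S$, each arising once. Such a triangle has $dw+dw'-3$ truncations, which fall into $d-1$ classes when $w=w'$. So the number of polygons which are truncated but not extended is:
\begin{equation}\label{eq:D1}
\sum_S\bigl(dw-\tfrac32\bigr)+\tfrac12.
\end{equation}

Let $\varphi(m)$ be the number of integers $0<k<m$ with $k\not\equiv0,1\pmod p$. A triple in $S$ has $\varphi(dw)$ extensions of the form $a+yb$. From $w(dw'-1)=p+w'$ we find three possibilities:
\begin{itemize}
\item $w'=1$. Then $w$ is any divisor of $p+1$, and $dw=p+1+w$. We have $\varphi(dw)=dw-4$, except that $\varphi(dw)=dw-6$ when $w=p+1$.
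\item $(w',d)=(2,1)$. Then $dw=p+2$ and $\varphi(dw)=dw-4$.
\item Otherwise $dw=d(p+w')/(dw'-1)$ is at most $2(p+2)/3$ if $w'=2$, and at most $(p+3)/2$ if $w'\geq3$. Hence $dw\leq p$ and $\varphi(dw)=dw-2$.
\end{itemize}
Since $a\notin pN$ we never have $dw\equiv1$, so the vertex $a+b$ is excluded exactly when $dw\equiv2\pmod p$. This happens for five triples: $(1,1,p+2)$, $(p+1,1,2)$, $(p+2,2,1)$, and the mirror images of the last two. For each of the other $(|S|-5)/2$ mirror pairs, $\sum_S\varphi(dw)$ counts the extension by $a+b$ twice. So the number of polygons which are extended but not truncated is:
\begin{equation}\label{eq:D2}
\sum_S\bigl(dw-\tfrac52\bigr)-2\sigma_0(p+1)-\tfrac32.
\end{equation}

Both operations apply to the triangles $T(r+1,r'+1,1)$ with $rr'=p+1$. Here $r\neq r'$, as $p+1$ is not a square. There are $r+r'-1$ truncations. There are $r+r'-3$ extensions, or one fewer if $\{r,r'\}=\{1,p+1\}$. Summing the products over unordered pairs gives:
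\begin{equation}\label{eq:D3}
\sum_{r\mid p+1}\bigl(r^2-4r+p+\tfrac52\bigr)-(p+1).
\end{equation}
The formula for $n(p)$ is the sum of $t(p)$ and~\eqref{eq:A}--\eqref{eq:D3}.

\smallskip
For the asymptotic statement we use the bound $\sigma_0(m)=O(m^\eps)$. For a triple in $S$ we have $w,w'\leq p+2$ and $w\mid p+w'$, and also $dw\leq(3p+4)/w'$. Summing over $w'$ gives $\sum_Sdw=O(p^{1+\eps})$.

To bound $t(p)$, write a solution of~\eqref{eq:triangle} as $w=gs$, $w'=gs'$ with $\gcd(s,s')=1$. Put $c:=\gcd(s+s',d)$, $e:=(s+s')/c$, and $f:=d/c$. The equation becomes $fgss'=p+e$. If $cfg\geq2$ then $e\leq(ss'+1)/c\leq(p+e)/2+1$. If $c=f=g=1$ then $(s-1)(s'-1)=p+1$. In either case $e\leq p+4$. Each $e$ leaves $O(p^\eps)$ choices of $(f,g,s,s')$, so $t(p)=O(p^{1+\eps})$.
\end{proof}

\begin{remark}
The ratio $n(p)/p^2=\frac{11}{4}+\sum_{r\mid p+1}r^{-2}+o(1)$ does not converge. By Dirichlet's theorem its lower limit is $4$ and its upper limit is $\frac{11}{4}+\frac{\pi^2}{6}$. For any $\ell\geq2$, the pentagons defined as in family B with $\alpha=2\ell$ show that $n(\ell)\geq\ell(\ell+1)$. So the minimal order of $n(\ell)$ is quadratic.
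\end{remark}

\section{Constructing LDP-polygons of composite index}\label{sec:composite}
We now build polygons whose local indices run through a long sequence of divisors of $\ell$. Suppose that we are given positive integers $x_1<\dots<x_{k-1}<A$ and $h_1<\dots<h_k$ with:
\begin{equation}\label{eq:congruence}
h_{i+1}\equiv h_i\pmod{x_i},\qquad i=1,\dots,k-1.
\end{equation}
For $c_1\in\Z$ define integers $c_{i+1}:=c_i+(h_{i+1}-h_i)/x_i$, and put:
\begin{equation}\label{eq:graph}
f(x):=\max_{1\leq i\leq k}(c_ix-h_i).
\end{equation}
The slopes increase, and the $i$th and $(i+1)$th lines meet above $x_i$. So the graph of $f$ has $k$ pieces, and its corners are the lattice points $(x_i,c_ix_i-h_i)$.

\begin{proposition}\label{prop:construction}
Suppose that every $h_i$ divides $m$, and that $A$ and the $x_i$ are coprime to $m$. Take $c_1=-h_1$. Then:
\[Q:=\{(x,y):-1\leq x\leq A,\ f(x)\leq y\leq m(x+1)\}\]
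is an LDP-polygon of index $Am$. Its edges have local indices $h_1,\dots,h_k,A,m$, and the non-vertical edges have length at most $A+1$.
\end{proposition}
\begin{proof}
We have $f(-1)=0$, $f(0)<0$, and $c_k\leq h_k-2h_1<m$. So $\0$ is interior to $Q$, and the vertices are $(-1,0)$, the corners of the graph, $(A,c_kA-h_k)$, and $(A,m(A+1))$. They are primitive by the coprimality assumptions. The edges lie on the lines $c_ix-y=h_i$, $x=A$, and $y-mx=m$, and the remaining claims follow.
\end{proof}

The pigeonhole principle supplies many solutions of~\eqref{eq:congruence}.

\begin{lemma}\label{lem:pigeonhole}
Let $K:=1+x_1+\dots+x_{k-1}$. Any set $H$ of at least $2K$ integers contains at least $2^k$ sequences $h_1<\dots<h_k$ satisfying~\eqref{eq:congruence}.
\end{lemma}
\begin{proof}
Let $H_1\subseteq H$ have $K$ elements. Obtain $H_{i+1}$ from $H_i$ by deleting its least element in each residue class modulo $x_i$. Then $H_k$ is non-empty, and every element of $H_{i+1}$ is congruent modulo $x_i$ to a smaller element of $H_i$. Working backwards, we find a sequence in $H_1$. This holds for every $K$-element subset of $H$, so by double counting the number of sequences is at least $\binom{|H|}{k}/\binom Kk\geq2^k$.
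\end{proof}

To tell the resulting surfaces apart we use the singularity content of Akhtar and Kasprzyk~\cite{AK14}. Deformation equivalence is meant as in~\cite{ACC16}: two surfaces are equivalent if they are joined by a chain of $\Q$-Gorenstein families of del Pezzo surfaces with cyclic quotient singularities. A general $\Q$-Gorenstein deformation of $X_Q$ has one singular point for each edge $F$ with $l_F\nmid w_F$. This point has index $l_F$, and these singularities depend only on the deformation class (see~\cite{AK14} and~\cite[Lemma~6 and the proof of Theorem~3]{ACC16}). Hence the following multiset is a deformation invariant:
\[R(Q):=\{l_F:l_F\nmid w_F\}.\]

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Write $\ell=q_1\cdots q_\omega$, where $q_1<\dots<q_\omega$ are powers of distinct primes. Put:
\[j:=\lfloor\eps\omega/4\rfloor,\qquad A:=q_1\cdots q_j,\qquad m:=\ell/A,\qquad k:=\bigl\lceil2^{1+(1/2-\eps)\omega}\bigr\rceil.\]
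For large $\omega$ we have $A\geq j!>2^\omega$. Let $H$ consist of the products of $q_{j+1}\cdots q_{2j}$ with any subset of $q_{2j+1},\dots,q_\omega$. Its elements divide $m$ and exceed $A+1$, and $|H|\geq2^{(1-\eps/2)\omega}$.

Let $x_1<\dots<x_{k-1}$ be the smallest primes not dividing $\ell$. They are among the first $k+\omega$ primes, so $x_{k-1}=O(k\omega)$ and $K=O(\omega2^{(1-2\eps)\omega})$. For large $\omega$ we thus have $x_{k-1}<A$ and $|H|\geq2K$. Lemma~\ref{lem:pigeonhole} and Proposition~\ref{prop:construction} now give $2^k\geq\exp(2^{(1/2-\eps)\omega})$ polygons of index $\ell$, each with $k+2$ vertices. The members of $R(Q)$ exceeding $A$ are exactly $h_1,\dots,h_k,m$, so different sequences give different deformation classes.
\end{proof}

The growth persists among the surfaces that carry a K\"ahler--Einstein metric.

\begin{corollary}
Let $c<\frac12\log2$. For infinitely many $L$, more than $\exp(L^{c/\log\log L})$ deformation classes contain a K\"ahler--Einstein toric log del Pezzo surface of index at most $L$.
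\end{corollary}
\begin{proof}
Let $m$ be the product of the first $\omega$ primes, and define $k$ as above with $\eps$ small. For large $\omega$ there is a $Z=O(k\omega)$, greater than the prime factors of $m$, such that $(Z,2Z]$ contains $k$ primes $x_1<\dots<x_{k-1}<A$. At least $2^\omega-4Z$ divisors of $m$ exceed $4Z$, and $\log m=O(\omega^2)$. So some interval $[Y,3Y/2)$ with $Y>4Z$ contains at least $2K=O(k^2\omega)$ of them.

For each sequence in this interval given by Lemma~\ref{lem:pigeonhole}, take $c_1=0$ in~\eqref{eq:graph}. Then $c_k<Y/(2Z)$, so $f(A)<0$. As in Proposition~\ref{prop:construction}, $\{|x|\leq A,\ |y|\leq-f(|x|)\}$ is an LDP-polygon with local indices $h_i$ and $A$. Its non-vertical edges have length at most $4Z$, so $R(Q)$ determines the sequence. It is centrally symmetric, so its dual has barycentre $\0$ and $X_Q$ is K\"ahler--Einstein~\cite{BB13}. Take $L:=Am=m^{1+o(1)}$.
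\end{proof}

Theorem~\ref{thm:composite} also shows that the polynomial growth for prime index is special to dimension two.

\begin{corollary}
There is a constant $c>0$ such that, for infinitely many primes $p$, there are more than $\exp(p^{c/\log\log p})$ toric Fano threefolds of Gorenstein index $p$.
\end{corollary}
\begin{proof}
Let $\ell$ be the product of the first $\omega$ primes. By Linnik's theorem there is a prime $p\equiv-1\pmod\ell$ with $p\leq\ell^{O(1)}$. Given $Q$ of index $\ell$, take the pyramid in $M\oplus\Z$ with apex $(\0,-1)$ and base vertices $((p+1)\eta_F/l_F,\,p)$. All its vertices are primitive. The base has local index $p$, and the other facets, with normals $(v,-1)$ for the vertices $v$ of $Q$, have local index one. An equivalence between two such pyramids preserves apex and base, and so comes from an equivalence of the polygons. Now apply Theorem~\ref{thm:composite}.
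\end{proof}

\section{Bounding the number of vertices of LDP-polygons}\label{sec:vertices}
Let $Q$ have index $\ell\geq2$. By~\cite[Theorem~1.1]{KKN10} its normalised volume satisfies $\Vol(Q)\leq4\ell^3+8\ell^2\leq12\ell^3$. Move two adjacent vertices to $(1,0)$ and $(a,b)$, where $0\leq a<b$. Any two vertices have determinant at most $\Vol(Q)$ in absolute value, so:
\begin{equation}\label{eq:box}
Q\subseteq[-24\ell^3,24\ell^3]^2.
\end{equation}

Number the vertices $v_i$ anticlockwise. Let $[v_i,v_{i+1}]$ have local index $h_i$, length $w_i$, and primitive direction $e_i$. Put $\mu_i:=w_ih_i$ and $f_i:=e_i/h_i$. The $f_i$ are the vertices of the polar polygon, turned through a right angle. Since $\det(v_i,f_{i-1})=\det(v_i,f_i)=1$, we have:
\begin{equation}\label{eq:recurrence}
v_{i+1}=v_i+\mu_if_i,\qquad f_i=f_{i-1}-\delta_iv_i,
\end{equation}
where $\delta_i:=\det(f_{i-1},f_i)>0$. As $v_i$ is primitive:
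\begin{equation}\label{eq:delta}
d_i:=\delta_i\lcm(h_{i-1},h_i)\text{ is a positive integer.}
\end{equation}
Let $x_i$ and $s_i$ be the first coordinates of $v_i$ and $f_i$. The trace estimate in the next proof is a discrete form of Lyapunov's stability criterion for Hill's equation.

\begin{lemma}\label{lem:arc}
Suppose that, for $i=0,\dots,k$, the $x_i$ have constant sign and satisfy $X\leq|x_i|<2X$, and the $s_i$ have constant sign and satisfy $Y\leq|s_i|<2Y$. Then:
\[k^3\leq288\,\sigma_0(\ell)^2\sqrt\ell.\]
\end{lemma}
\begin{proof}
We may assume that $k\geq4$. For $i<j$ put $U_{ij}:=\mu_i+\dots+\mu_{j-1}$ and $D_{ij}:=\delta_{i+1}+\dots+\delta_j$. With $U:=X/Y$, the first coordinates of~\eqref{eq:recurrence} give:
\begin{equation}\label{eq:budget}
U_{0k}<U,\qquad D_{0k}<1/U.
\end{equation}
Let $\Gamma_{ij}$ be the linear map sending $v_i,f_i$ to $v_j,f_j$. We claim that:
\begin{equation}\label{eq:trace}
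0<2-\tr\Gamma_{ij}\leq U_{ij}D_{ij}.
\end{equation}
In the basis $v_i,f_i$ its matrix is:
\[\begin{pmatrix}1&0\\\mu_i&1\end{pmatrix}\begin{pmatrix}1&-\delta_{i+1}\\0&1\end{pmatrix}\cdots\begin{pmatrix}1&0\\\mu_{j-1}&1\end{pmatrix}\begin{pmatrix}1&-\delta_j\\0&1\end{pmatrix}.\]
Write an initial part of this product as $\left(\begin{smallmatrix}a&-b\\c&d\end{smallmatrix}\right)$, and let $U'$ and $D'$ be the sums of the $\mu$ and $\delta$ occurring in it. The next factor replaces either $(a,c)$ by $(a-\mu b,c+\mu d)$, or $(b,d)$ by $(b+\delta a,d-\delta c)$. Since $U'D'<1$, induction gives:
\[0<a,d\leq1,\qquad0\leq b\leq D',\qquad0\leq c\leq U',\qquad2-a-d\leq U'D'.\]
The trace never increases, and it is less than $2$ after two factors. This proves~\eqref{eq:trace}.

Call $(h_{i-1},h_i,\delta_i)$ the \emph{type} of $i$. Suppose that $i<j$ have the same type $(h,h',\delta)$, and put $g:=\gcd(h,h')$. Then $\Gamma_{ij}$ also sends $f_{i-1}$ to $f_{j-1}$, so it maps $v_i$, $e_{i-1}$, and $e_i$ into $N$. These vectors generate a lattice containing $hN$ and $h'N$, and hence $gN$. Thus $g\tr\Gamma_{ij}\in\Z$, and~\eqref{eq:trace} gives $U_{ij}D_{ij}\geq1/g$. If $r+1$ indices have this type, then Cauchy--Schwarz applied to the $r$ gaps between them gives $r/\sqrt g\leq\sqrt{U_{0k}D_{0k}}<1$. So each type occurs at most $2\sqrt g$ times.

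By~\eqref{eq:budget}, at least $k/2-1\geq k/4$ of the indices $1\leq i\leq k-1$ satisfy:
\[\mu_{i-1}\leq6U/k,\qquad\mu_i\leq6U/k,\qquad\delta_i\leq6/(Uk).\]
Consider those with given $(h_{i-1},h_i)=(h,h')$, and put $L:=\lcm(h,h')\leq\ell$. Then $h,h'\leq6U/k$, and by~\eqref{eq:delta} there are at most $6L/(Uk)$ values of $\delta_i$. Since $gL=hh'$, the number of such indices is at most:
\[\frac{6L}{Uk}\cdot2\sqrt g=\frac{12\sqrt{Lhh'}}{Uk}\leq\frac{72\sqrt\ell}{k^2}.\]
Summing over the $\sigma_0(\ell)^2$ pairs $(h,h')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By convexity each of the cyclic sequences $(x_i)$ and $(s_i)$ rises once, falls once, and vanishes at most twice. By~\eqref{eq:box} their non-zero terms have absolute value between $1/\ell$ and $48\ell^3$. After discarding at most four indices, the rest can therefore be divided into $O(\log\ell)$ intervals to which Lemma~\ref{lem:arc} applies. So the number of vertices is:
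\[O\bigl(\ell^{1/6}\sigma_0(\ell)^{2/3}\log\ell\bigr)=O(\ell^{1/6+\eps}).\]
By~\eqref{eq:box} there are $O(\ell^6)$ choices for each vertex, which gives the bound on $\log n(\ell)$.

Now let $\ell=p^e$. Discard the edges that are vertical or meet the $y$-axis; there are at most six. The others form at most four chains, along each of which $x$ has constant sign and is strictly monotone. Consider one of them. After reflecting in the axes we may assume that $x_i>0$ and $s_i>0$ along it. At an inner vertex $v_i$, equations~\eqref{eq:recurrence} and~\eqref{eq:delta} give:
\[\frac{w_{i-1}d_ih_{i-1}}{\max(h_{i-1},h_i)}=\mu_{i-1}\delta_i=\Bigl(1-\frac{x_{i-1}}{x_i}\Bigr)\Bigl(1-\frac{s_i}{s_{i-1}}\Bigr)<1.\]
Hence $1\leq w_{i-1}d_i<h_i/h_{i-1}$. The local indices strictly increase, so the chain has at most $e+1$ edges. There are at most $2^{e+1}\leq2\ell$ choices for its local indices, and then at most $\prod(h_i/h_{i-1})^2\leq\ell^2$ for the pairs $(w_{i-1},d_i)$. By~\eqref{eq:recurrence} these data, together with the first edge and the last vertex, determine the chain. With~\eqref{eq:box} this gives $n(\ell)\leq\ell^{O(1)}$.
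\end{proof}

We have not determined the maximal order of $n(\ell)$: a gap remains between Theorems~\ref{thm:composite} and~\ref{thm:upper}. Does every LDP-polygon of index $\ell$ have $\ell^{o(1)}$ vertices? Is $n(\ell)$ polynomially bounded when $\omega(\ell)$ is bounded? Theorem~\ref{thm:upper} answers both questions only for $\omega(\ell)=1$.

\end{document}
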